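\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\coreg}{coreg}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Strong $(\epsilon,n)$-complements and connectedness]{Strong $(\epsilon,n)$-complements and a connectedness principle for minimal log discrepancies}
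\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,B)$ be a dlt pair with $-(K_X+B)$ nef over $Z$. We show that its minimal log discrepancy over a closed point of $Z$, truncated at one, can be computed on any stratum that meets the fiber without lying in it. We deduce Shokurov's conjecture on strong $(\epsilon,n)$-complements over a point, with no loss in $\epsilon\leq 1$, for pairs of arbitrary dimension and coregularity at most two. For the same coregularity, we obtain the ascending chain condition for minimal log discrepancies in $[0,1]$, uniformly in the dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Complements go back to Shokurov's work on flips \cite{Sho92}. Given a contraction $X\to Z$ of Fano type, one looks for a member of $|-nK_X|$, with $n$ bounded, whose singularities are as mild as those of $X$. Birkar showed that it can be chosen log canonical \cite{Bir19}. Filipazzi and Moraga \cite{FM18} studied the conjecture that an $\epsilon$-log canonical pair has a bounded $\delta$-log canonical complement, where one expects $\delta=\epsilon$. They obtained $\delta=\epsilon$ for pairs over a point, and some $\delta>0$ for semi-stable morphisms whose base has bounded index. The existence of some $\delta>0$ was then proved over curves by Birkar \cite{Bir23}, over surfaces by B.~Chen \cite{Che24}, and over any base in \cite{OAI26}.

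Much less is known about the equality $\delta=\epsilon$ over a positive dimensional base. It holds for surfaces \cite{CH21} and in the toric setting \cite{Amb22}. We consider it in the following form, in which the bound on log discrepancies is imposed over one point of the base. The notation is explained in Section~\ref{sec:prelim}.

\begin{conjecture}[Shokurov, cf.~\cite{Sho04,CH21}]\label{conj}
Let $d,p$ be positive integers and let $\epsilon\in(0,1]$ be rational. There is a positive integer $n=n(d,p,\epsilon)$ with the following property. Let $X\to Z$ be a contraction with $\dim Z>0$, let $z\in Z$ be a closed point, and let $(X,B)$ be a log canonical pair of dimension $d$ such that
\begin{itemize}
\item $X$ is of Fano type over $Z$;
\item $-(K_X+B)$ is nef over $Z$;
\item $pB$ is integral; and
\item $\mld_z(X,B)\geq\epsilon$.
\end{itemize}
Then $(X,B)$ has a strong $(\epsilon,n)$-complement over $z$.
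\end{conjecture}

Log canonical complements are built inductively, by lifting them from a log canonical place \cite{PS01,Bir19}. Inversion of adjunction controls the lift near that place, and the Koll\'ar--Shokurov connectedness principle controls it along the rest of the fiber. However, the connectedness principle says nothing about positive log discrepancies. Our main theorem supplies the missing statement for all log discrepancies below one.

\begin{theorem}\label{main}
Let $X\to Z$ be a contraction with $\dim Z>0$ and let $z\in Z$ be a closed point. Let $(X,B)$ be a dlt pair such that $-(K_X+B)$ is nef over $Z$. Let $S$ be a stratum of $(X,B)$ which meets the fiber over $z$ and is not contained in it, and write $K_S+B_S=(K_X+B)|_S$. Then
\[
\min\{1,\mld_z(X,B)\}=\min\{1,\mld_z(S,B_S)\}.
\]
\end{theorem}

There is no Fano type assumption, and the divisor computing $\mld_z(X,B)$ may have its center far from $S$. The equality fails without truncation, even for $X$ of Fano type (Example~\ref{ex}).

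For $\mld_z(X,B)=0$, the theorem belongs to the known theory of connectedness and of sources of log canonical centers \cite{Kol13,Bir24,FS23}. Its local counterpart, for centers contained in $S$, is precise inversion of adjunction. This is classical for small discrepancies \cite[Corollary 1.4.5]{BCHM}, and has recently been obtained for dlt pairs in general \cite{Lan26,PIA26}. The idea of running a minimal model program until a boundary component meets a log canonical divisor comes from the work on coregularity in \cite{FMP22,FMM22}. Here we must reach a \emph{prescribed} divisor inside a given fiber, and we cannot assume termination. An Izumi-type estimate takes care of both points.

Our second theorem concerns complements. The coregularity of $(X,B)$ over $z$ is the smallest dimension of a stratum of a dlt modification that meets the fiber.

\begin{theorem}\label{compl}
Conjecture~\ref{conj} holds, in every dimension $d$, for pairs of coregularity at most two over $z$.
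\end{theorem}

We give two further applications. The first is an analogue for minimal log discrepancies of the theorem of Figueroa, Moraga and Peng on log canonical thresholds \cite{FMP22}.

\begin{theorem}\label{acc}
Let $\Lambda\subset[0,1]$ satisfy the descending chain condition. Consider all contractions $X\to Z$ with $\dim Z>0$, closed points $z\in Z$, and log canonical pairs $(X,B)$ of any dimension such that
\begin{itemize}
\item the coefficients of $B$ belong to $\Lambda$;
\item $-(K_X+B)$ is nef over $Z$; and
\item $(X,B)$ has coregularity at most two over $z$.
\end{itemize}
Then the set of numbers $\mld_z(X,B)$ that lie in $[0,1]$ satisfies the ascending chain condition.
\end{theorem}

The case $X=Z$ is a statement about singularities. The second application treats klt pairs of large Fano index.

\begin{corollary}\label{index}
In Theorems~\ref{compl} and~\ref{acc}, the assumption on the coregularity may be replaced by the following one. The pair $(X,B)$ is klt of dimension $d\geq2$, and there are Cartier divisors $H_1,\dots,H_{d-2}$, free over $Z$, such that $-(K_X+B+\sum H_i)$ is nef over $Z$ and general members of their linear systems have a common point over $z$.
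\end{corollary}

These results fall short of the full conjecture. A klt pair of dimension $d$ has coregularity $d$. For klt pairs of higher dimension not covered by Corollary~\ref{index}, we prove neither Conjecture~\ref{conj} nor the ascending chain condition.

\section{Preliminary results}\label{sec:prelim}

We work over $\mathbb{C}$. Varieties are normal and quasi-projective, and we use the terminology of \cite{KM98,Kol13}.

\subsection{Pairs and minimal log discrepancies}
A \emph{contraction} is a projective morphism $f\colon X\to Z$ with $f_*\mathcal{O}_X=\mathcal{O}_Z$. We say that $X$ is of \emph{Fano type} over $Z$ if $-(K_X+\Theta)$ is ample over $Z$ for some klt pair $(X,\Theta)$. Boundaries are effective $\rr$-divisors, and $a(E,X,B)$ is the log discrepancy of a prime divisor $E$ over $X$.

Let $X\to Z$ be a non-constant projective morphism and let $z$ be a closed point of its image. We set
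\[
\mld_z(X,B)=\inf\{a(E,X,B)\mid \text{the image of $E$ in $Z$ is $z$}\}.
\]
If $(X,B)$ is log canonical, the infimum is attained on any log resolution on which the fiber is part of the simple normal crossing divisor. All our statements are local around $z$, so we take $Z$ affine and shrink it freely.

\subsection{Strata and coregularity}
The \emph{strata} of a dlt pair $(X,B)$ are $X$ and its log canonical centers. On each stratum $S$, adjunction defines a dlt pair $(S,B_S)$ whose strata are the strata of $(X,B)$ contained in $S$ \cite[Section 4.2]{Kol13}.

\begin{definition}
The \emph{coregularity} $\coreg_z(X,B)$ of a log canonical pair over $z$ is the least dimension of a stratum of a dlt modification that meets the fiber over $z$. It does not depend on the modification.
\end{definition}

\begin{remark}\label{rem:strata}
Let $S$ be a stratum of a dlt pair $(X,B)$. Let $D\geq0$ be an $\rr$-Cartier divisor not containing $S$, such that $(X,B+D)$ is log canonical. We can construct a dlt modification of $(X,B+D)$ from a log resolution that is an isomorphism at the generic point of $S$. This modification has a stratum crepant birational to $(S,B_S+D|_S)$.
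\end{remark}

\begin{theorem}\label{sources}
Let $(X,B)$ be a dlt pair with rational coefficients and let $\phi\colon X\to T$ be a contraction with $K_X+B\sim_{\qq,T}0$.
\begin{enumerate}
\item Fix a scheme point of $T$. The strata that are minimal among those whose image contains this point all have the same dimension and the same image.
\item Let $S$ be a stratum that is generically finite over $T$ and dominates it. Then $\mathbb{C}(S)/\mathbb{C}(T)$ is Galois, and its Galois group acts by crepant birational maps of $(S,B_S)$.
\item The degree of the extension in \textup{(2)} is bounded in terms of $\dim X$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are due to Koll\'ar \cite[Theorems 4.40 and 4.45]{Kol13}. Part (3) is a case of Birkar's bound on the Stein degree of horizontal non-klt centers \cite{Bir22}.

If $-(K_X+B)$ is semiample over $Z$, we may add a general member of its $\qq$-linear system without changing the strata. By (1), every minimal stratum meeting the fiber over $z$ then has dimension $\coreg_z(X,B)$.

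\subsection{Theory of complements}

\begin{definition}
A \emph{strong $n$-complement} of $(X,B)$ over $z$ is a divisor $B^+\geq B$ such that, over a neighborhood of $z$, the pair $(X,B^+)$ is log canonical and $n(K_X+B^+)\sim0$. It is a \emph{strong $(\epsilon,n)$-complement} if in addition $\mld_z(X,B^+)\geq\epsilon$.
\end{definition}

For a positive integer $p$, put
\[
\Phi_p=\Big\{1-\frac rm\ \Big|\ r\in\tfrac1p\zz\cap[0,1],\ m\in\zz_{>0}\Big\}.
\]
Having coefficients in $\Phi_p$ is preserved by divisorial adjunction, and $\Phi_p\cap[0,1-\epsilon]$ is finite for each $\epsilon>0$. We use three boundedness theorems.

\begin{theorem}\label{known}
Let $X\to Z$ be a contraction of Fano type with $\dim X=d$ and $\dim Z>0$, and let $z\in Z$ be a closed point. Let $(X,B)$ be a log canonical pair with coefficients in $\Phi_p$, such that $-(K_X+B)$ is nef over $Z$. Let $\epsilon\in(0,1]$ be rational.
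\begin{enumerate}
\item There is a strong $n$-complement over $z$, with $n=n(d,p)$.
\item If $d=2$ and $\mld_z(X,B)\geq\epsilon$, there is a strong $(\epsilon,n)$-complement over $z$, with $n=n(p,\epsilon)$.
\item Suppose that $Z$ is a curve, $K_X+B\sim_{\qq,Z}0$ and $\mld_z(X,B)\geq\epsilon$. Then the log canonical threshold of the fiber over $z$ is at least a positive number $\tau(d,\epsilon)$.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Theorem 1.8]{Bir19}, and part (2) is a case of the main theorem of \cite{CH21}. Part (3) is the case of a curve in the main theorem of \cite{BC24}, where only vertical divisors are required to have log discrepancy at least $\epsilon$.

\subsection{An example}
The following example is in the spirit of the counterexample of Nakamura and Shibata to precise inversion of adjunction \cite{NS26}.

\begin{example}\label{ex}
Let $\mu_3$ act on $\mathbb{P}^2$ with weights $(0,1,2)$ and on $\mathbb{A}^2$ with weights $(1,1)$. It acts freely on the Fermat cubic $C\subset\mathbb{P}^2$. Set
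\[
X=(\mathbb{P}^2\times\mathbb{A}^2)/\mu_3,\qquad S=(C\times\mathbb{A}^2)/\mu_3,\qquad Z=\mathbb{A}^2/\mu_3,
\]
and let $z$ be the vertex of $Z$. Then $X$ is of Fano type over $Z$, the pair $(X,S)$ is plt, and $K_X+S\sim_{\qq}0$. The variety $S$ is smooth, the different is zero, and the fiber of $S$ over $z$ has codimension two. Thus $\mld_z(S,0)=2$. On the other hand, $X$ has a point of type $\frac13(1,2,1,1)$ over $z$ and away from $S$. Hence $\mld_z(X,S)\leq\frac53$.
\end{example}

\section{Minimal log discrepancies of strata}

This section contains the proof of Theorem~\ref{main}. The first lemma is a form of Izumi's inequality, and its proof is the standard one (cf.~\cite{BFJ14}).

\begin{lemma}\label{izumi}
Let $Y\to Z$ be a contraction with $\dim Z>0$, where $Y$ is $\qq$-factorial of dimension $d\geq2$. Let $E$ be a prime divisor contained in the fiber over $z$, let $y\notin E$ be a closed point of that fiber, and let $H$ be a divisor on $Y$. If $\lambda>0$ is small enough, then every effective $\rr$-divisor $D\equiv_Z\lambda H-E$ contains $y$.
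\end{lemma}

\begin{proof}
Take a resolution $\rho\colon Y'\to Y$ on which the fiber over $z$ is supported on a simple normal crossing divisor $\sum F_j$. We may assume that $\rho(F_0)=y$ and that $F_1$ is the strict transform of $E$. Fix an ample divisor $A$ on $Y'$, and put $m_j=\mult_{F_j}\rho^*(D+E)$.

The divisor $\rho^*(D+E)-\sum m_jF_j$ is effective and contains no $F_k$. Intersecting it with $F_k\cdot A^{d-2}$ gives
\[
\sum_{j\neq k}m_j\,F_j\cdot F_k\cdot A^{d-2}\leq\lambda\,\rho^*H\cdot F_k\cdot A^{d-2}-m_k\,F_k^2\cdot A^{d-2}.
\]
Hence $m_j\leq c(m_k+\lambda)$ whenever $F_j$ meets $F_k$, with $c$ independent of $D$ and $\lambda$. Since the fiber is connected, we get $1\leq m_1\leq c'(m_0+\lambda)$ for another such constant $c'$. If $y\notin\Supp D$, then $m_0=0$, and so $\lambda\geq1/c'$.
\end{proof}

\begin{proposition}\label{step}
Let $X\to Z$, $z$ and $(X,B)$ be as in Theorem~\ref{main}. Let $V$ be a component of $\lfloor B\rfloor$ which meets the fiber over $z$ and is not contained in it. Let $E$ be a prime divisor over $X$ with image $z$ and with $a=a(E,X,B)<1$. Then $\mld_z(V,B_V)\leq a$.
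\end{proposition}

\begin{proof}
\emph{Step 1: we extract $E$ and run a minimal model program.}
A dlt boundary is a limit of klt boundaries. So by \cite[Corollary 1.4.3]{BCHM} there is a $\qq$-factorial klt model $Y\to X$ on which $E$ is a divisor and which extracts no other divisor. Let $K_Y+B_Y$ be the pull-back of $K_X+B$. Then $B_Y\geq0$, and $E$ has coefficient $b=1-a>0$ in $B_Y$. We keep the name $V$ for its strict transform, and we fix a closed point $y\in V$ over $z$.

Put $N=-(K_Y+B_Y)$, which is nef over $Z$, and $\Delta=B_Y-bE$. Choose an ample divisor $H$ such that $H-bE$ is ample, and let $\lambda\in(0,1)$. For small $\eta>0$ we have
\[
\lambda H-bE=K_Y+(1-\eta)\Delta+(\eta\Delta+N+\lambda H),
\]
where $(Y,(1-\eta)\Delta)$ is klt and the last term is ample. Thus $\lambda H-bE\sim_{\rr}K_Y+\Theta$ for a klt pair $(Y,\Theta)$ with $\Theta$ big over $Z$. Moreover, this divisor is big over $Z$ because $E$ is vertical.

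By \cite{BCHM}, the $(K_Y+\Theta)$-minimal model program over $Z$ with scaling of $H$,
\[
Y=Y_0\dashrightarrow Y_1\dashrightarrow\cdots\dashrightarrow Y_l,
\]
terminates, and $\lambda H_l-bE_l$ is semiample over $Z$. Here subscripts denote push-forwards. If $R$ is the ray contracted on $Y_j$, then $(\lambda H_j-bE_j)\cdot R<0$, and $(\mu H_j-bE_j)\cdot R=0$ for some $\mu>\lambda$. It follows that $H_j\cdot R>0$, and therefore
\begin{equation}\label{positive}
E_j\cdot R>0.
\end{equation}
In particular, $E$ is never contracted.

\smallskip
\emph{Step 2: for small $\lambda$, there is an index $j$ such that $V_j$ is a divisor meeting $E_j$.}
We may assume that $y\notin E$, and we choose $\lambda$ so that Lemma~\ref{izumi} applies to $\lambda/b$. Suppose that every step is an isomorphism near $y$. A general effective divisor $\rr$-linearly equivalent to $\lambda H_l-bE_l$ avoids $y$. It determines an effective divisor $D\sim_{\rr}\lambda H-bE$ on $Y$ which also avoids $y$. This contradicts the lemma.

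Let $g\colon Y_j\to U$ be the first contraction whose exceptional locus contains $y$, and let $R$ be its ray. The previous steps do not contract $V$. There are two cases.

If $V_j\cdot R\leq0$, take a curve through $y$ contracted by $g$. It meets $V_j$, so it is contained in $V_j$. It meets $E_j$ by \eqref{positive}. Hence $V_j$ meets $E_j$.

If $V_j\cdot R>0$, then $g$ contracts neither $V_j$ nor $E_j$, and $u=g(y)$ lies in both $g(V_j)$ and $g(E_j)$. If $g$ is divisorial, then $V_{j+1}$ and $E_{j+1}$ meet at $u$. If $g$ is small, then $-V_{j+1}$ and $-E_{j+1}$ are ample over $U$. Each of the two divisors meets the connected fiber of $Y_{j+1}\to U$ over $u$, so each contains that fiber. Again they meet.

\smallskip
\emph{Step 3: we compare log discrepancies.}
Fix $j$ as in Step 2, and let $B_j$ be the push-forward of $B_Y$. On a common resolution $\pi\colon Y'\to Y$, $\pi_j\colon Y'\to Y_j$, the divisor
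\[
P=\pi^*(K_Y+B_Y)-\pi_j^*(K_{Y_j}+B_j)
\]
is $\pi_j$-exceptional, and $-P$ is $\pi_j$-nef. The negativity lemma gives $P\geq0$. In particular, $(Y_j,B_j)$ is log canonical.

Let $G$ be a component of $V_j\cap E_j$. It has codimension two in $Y_j$, and its image in $Z$ is $z$. Since $(Y_j,V_j+bE_j)$ is log canonical and $E_j$ is $\qq$-Cartier, the pair $(Y_j,V_j)$ is plt at the generic point of $G$. By Shokurov's formula \cite[Corollary 3.10]{Sho92}, there is a positive integer $m$ such that the coefficient of $G$ in the different of $(Y_j,B_j)$ is at least
\[
1-\frac1m+\frac bm\geq b.
\]
The divisor $P$ is effective and does not contain the strict transform of $V$. Restricting it to that strict transform, we conclude that $a(G,V,B_V)\leq1-b=a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We argue by induction on the codimension of $S$. We may assume that $S$ lies in a component $V$ of $\lfloor B\rfloor$.

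Let $G$ be a prime divisor over $V$ with image $z$. Take a log resolution of $(X,B)$ such that $G$ is a divisor on the strict transform of $V$. Blowing up $G$ produces a divisor over $X$ with log discrepancy $a(G,V,B_V)$. Thus $\mld_z(X,B)\leq\mld_z(V,B_V)$. Repeating this along a chain of strata gives $\mld_z(X,B)\leq\mld_z(S,B_S)$.

It remains to prove the opposite inequality when $\mld_z(X,B)<1$. We replace $Z$ with an \'etale neighborhood of $z$ over which the finite part of the Stein factorization of $V\to Z$ splits into pieces, each with at most one point over $z$. This does not change log discrepancies. It suffices to treat one component of the preimage of $S$ that meets the fiber, together with the component of the preimage of $V$ containing it. So we may assume that, in the Stein factorization $V\to Z_V\to Z$, there is a single point $z_V$ over $z$.

By Proposition~\ref{step},
\[
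\mld_{z_V}(V,B_V)\leq\mld_z(X,B)<1.
\]
The pair $(V,B_V)$ is dlt and $-(K_V+B_V)$ is nef over $Z_V$. By induction, $\mld_z(S,B_S)=\mld_{z_V}(V,B_V)$, and the theorem follows.
\end{proof}

\section{Local strong $(\epsilon,n)$-complements}

We now prove Theorem~\ref{compl}. The lifting argument in the next proposition is that of \cite{PS01}, \cite[Proposition 8.1]{Bir19} and \cite[Section 4]{FM18}. The new point is that the lift keeps the constant $\epsilon$.

\begin{proposition}\label{lift}
Let $Y\to Z$ be a contraction, and let $(Y,B)$ be a log canonical pair such that $nB$ is integral and $-(K_Y+B)$ is nef over $Z$. Suppose that there is a $\qq$-boundary $\Gamma$ such that
\begin{itemize}
\item $(Y,\Gamma)$ is plt and $-(K_Y+\Gamma)$ is ample over $Z$; and
\item $V=\lfloor\Gamma\rfloor$ is a component of $\lfloor B\rfloor$ which meets the fiber over $z$ and is not contained in it.
\end{itemize}
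Let $\epsilon\in(0,1]$. Then every strong $(\epsilon,n)$-complement $B_V^+$ of $(V,B_V)$ over $z$ lifts to a strong $(\epsilon,n)$-complement of $(Y,B)$ over $z$.
\end{proposition}

\begin{proof}
Choose $K_Y$ with coefficient $-1$ along $V$, and put $M=-(K_Y+B)$. Then $nM$ is integral and $V\not\subset\Supp M$. There is a rational function $h$ on $V$ with
\[
\ddiv(h)+nM|_V=n(B_V^+-B_V)\geq0.
\]
Let $\rho\colon Y'\to Y$ be a log resolution of $(Y,B+\Gamma)$, let $V'$ be the strict transform of $V$, and write $K_{Y'}+\Gamma'=\rho^*(K_Y+\Gamma)$. Define
\[
L=\lceil n\rho^*M+V'-\Gamma'\rceil .
\]
The coefficients of $\Gamma'-V'$ are less than one, and those of $\Gamma-V$ are non-negative. Hence $L\geq\lfloor n\rho^*M\rfloor$ and $\rho_*L=nM$. In particular, $h\in H^0(V',L|_{V'})$.

We have
\[
L-V'=K_{Y'}+\lceil \rho^*(nM-K_Y-\Gamma)\rceil ,
\]
so $H^1(Y',L-V')=0$ by Kawamata--Viehweg vanishing. Thus $h$ extends to a section $\tilde h$ of $L$. Put
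\[
B^+=B+\tfrac1n\big(\ddiv(\tilde h)+nM\big)\geq B.
\]
Then $n(K_Y+B^+)\sim0$ and $(K_Y+B^+)|_V=K_V+B_V^+$.

By inversion of adjunction \cite{Kaw07}, the pair $(Y,B^+)$ is log canonical near $V$. Suppose that it is not log canonical at some other point of the fiber. For small $\theta>0$, the non-klt locus of $(Y,(1-\theta)B^++\theta\Gamma)$ then contains that point, and it coincides with $V$ near $V$. This contradicts the Koll\'ar--Shokurov connectedness principle. So $(Y,B^+)$ is log canonical over a neighborhood of $z$.

Finally, apply Theorem~\ref{main} to a dlt modification of $(Y,B^+)$ and to the strict transform of $V$. It gives
\[
\mld_z(Y,B^+)\geq\min\{1,\mld_z(V,B_V^+)\}\geq\epsilon.\qedhere
\]
\end{proof}

The next lemma produces a place to which Proposition~\ref{lift} applies. It is a standard perturbation.

\begin{lemma}\label{place}
Let $X$ be $\qq$-factorial and of Fano type over $Z$. Let $(X,B)$ be a log canonical pair with rational coefficients such that $M=-(K_X+B)$ is nef over $Z$, and let $\phi\colon X\to T$ be the contraction over $Z$ defined by $M$. Let $W\subsetneq T$ be minimal among the images of the log canonical centers.

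Then there is a log canonical place $V$ of $(X,B)$ with image $W$, and a model $\pi\colon Y\to X$ on which $V$ is a divisor and which extracts no other divisor, with the following property. There is a $\qq$-boundary $\Gamma$ on $Y$ such that $(Y,\Gamma)$ is plt, $\lfloor\Gamma\rfloor=V$, and $-(K_Y+\Gamma)$ is ample over $Z$.
\end{lemma}

\begin{proof}
Let $G\sim_{\qq}M$ be a rational multiple of the pull-back of a general hypersurface of high degree through $W$. The log canonical centers contained in $\Supp G$ are exactly those with image $W$. Choose a klt $\qq$-boundary $\Theta$ with $-(K_X+\Theta)$ ample over $Z$. For a small rational number $s>0$, put
\[
\Omega=(1-s)B+s\Theta+tG,
\]
where $t>0$ is the largest number for which $(X,\Omega)$ is log canonical.

Computing on a log resolution of $(X,B+\Theta+G)$, we see that $t\to0$ as $s\to0$. Hence, for small $s$, the log canonical places of $(X,\Omega)$ are log canonical places of $(X,B)$ with center in $\Supp G$. Also,
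\[
-(K_X+\Omega)\sim_{\qq}(1-s-t)M-s(K_X+\Theta)
\]
is ample over $Z$. By tie breaking \cite[Proposition 8.7.1]{Kol07}, we may perturb $\Omega$ so that exactly one of these places, $V$, remains and no new one appears. The perturbation is small, so $-(K_X+\Omega)$ stays ample and $\Omega\geq\delta G$ for small $\delta>0$.

If $V$ is a divisor on $X$, take $Y=X$ and $\Gamma=\Omega$. Otherwise, let $\pi\colon Y\to X$ be a $\qq$-factorial model extracting only $V$ \cite[Corollary 1.4.3]{BCHM}. Then $-V$ is $\pi$-ample. Write $K_Y+\Omega_Y=\pi^*(K_X+\Omega)$ and $\pi^*G=G_Y+cV$ with $c>0$, and set $\Gamma=\Omega_Y-\delta G_Y$. This pair is plt, and
\[
-(K_Y+\Gamma)=\pi^*\big(-(K_X+\Omega)+\delta G\big)-\delta cV
\]
is ample over $Z$ for small rational $\delta>0$.
\end{proof}

When no such $W$ exists, we construct the complement on $T$.

\begin{proposition}\label{horizontal}
Let $X\to Z$ be a contraction of Fano type with $\dim X=d$ and $\dim Z>0$. Let $(X,B)$ be a log canonical pair with coefficients in $\Phi_p$, such that $-(K_X+B)$ is nef over $Z$ and defines the contraction $\phi\colon X\to T$. Let $\epsilon\in(0,1]$ be rational. Assume that
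\begin{itemize}
\item every log canonical center of $(X,B)$ dominates $T$;
\item $\coreg_z(X,B)\leq2$; and
\item $\mld_z(X,B)\geq\epsilon$.
\end{itemize}
Then $(X,B)$ has a strong $(\epsilon,n)$-complement over $z$, with $n=n(d,p,\epsilon)$.
\end{proposition}

\begin{proof}
A dlt modification is again of Fano type, so we may assume that $(X,B)$ is dlt. By Theorem~\ref{known}(1), there is a strong $n_0$-complement with $n_0=n_0(d,p)$. Since $K_X+B\sim_{\qq,T}0$, it has the form $B+\phi^*D_0$ for an effective $\qq$-Cartier divisor $D_0$ on $T$.

Let $S$ be a minimal stratum. It dominates $T$, the pair $(S,B_S)$ is klt, and $1\leq\dim T\leq\dim S\leq2$.

\smallskip
\emph{Case 1: $\dim T=1$.}
Then $T=Z$, and $D_0=\theta z$ near $z$ for some $\theta\geq0$. Let $F$ be a component of the fiber, with multiplicity $m$ in $\phi^*z$ and coefficient $b$ in $B$. Theorem~\ref{known}(3) gives $m\leq1/\tau(d,\epsilon)$. The number $b$ lies in the finite set $\Phi_p\cap[0,1-\epsilon]$, and $n_0(b+\theta m)\in\zz$. Therefore $n\theta\in\zz$ for a bounded multiple $n$ of $n_0$. It follows that $n(K_X+B)\sim0$ over a neighborhood of $z$, so $B$ itself is the required complement.

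\smallskip
\emph{Case 2: $\dim T=\dim S=2$.}
Here $-(K_S+B_S)$ is nef and big over $Z$, so $S$ is of Fano type over the Stein factorization of $S\to Z$. Theorem~\ref{known}(2) gives a strong $(\epsilon,n_1)$-complement over each of the finitely many points of this factorization above $z$. We may take $n_1$ to be a bounded even multiple of $n_0$.

These complements are given by sections of $-n_1K_S-\lceil n_1B_S\rceil$, and we may assume that the sections are global because $Z$ is affine. On a log resolution, the divisor of a general linear combination is the common fixed part plus a general free divisor. So a general combination defines a single strong $(\epsilon,n_1)$-complement $B_S+R$ over $z$.

Let $S\to S_0\xrightarrow{\nu}T$ be the Stein factorization, and let $B_0$ be the push-forward of $B_S$. The morphism $(S,B_S)\to(S_0,B_0)$ is crepant birational, and $R$ is the pull-back of an effective $\qq$-Cartier divisor $R_0$. By Theorem~\ref{sources}, the morphism $\nu$ is Galois, its group $\mathcal{G}$ has bounded order $q$, and $\mathcal{G}$ preserves $B_0$. Set
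\[
D=\frac1q\,\nu_*R_0,\qquad B^+=B+\phi^*D .
\]
Then $\nu^*D=\frac1q\sum_{\sigma\in\mathcal{G}}\sigma^*R_0$. Log discrepancies are affine functions of the boundary. Hence the pair $(S,B_S^+)$, where $B_S^+=B_S+(\phi^*D)|_S$, is log canonical and satisfies $\mld_z(S,B_S^+)\geq\epsilon$. We check that $B^+$ is the required complement.

First, $n_1(R_0-\nu^*D_0)=\ddiv(h)$ for a rational function $h$ on $S_0$, because both divisors come from $n_1$-complements of $(S,B_S)$. Pushing forward gives $qn_1(D-D_0)=\ddiv(\Nm h)$. Therefore $qn_1(K_X+B^+)\sim0$.

Next, suppose that $(X,B^+)$ is not log canonical. For some $t\in[0,1)$, the pair $(X,B+t\phi^*D)$ is then log canonical and has a log canonical center $C$ which does not dominate $T$. The pair $(S,B_S+t(\phi^*D)|_S)$ is klt. By Remark~\ref{rem:strata}, a dlt modification of $(X,B+t\phi^*D)$ has a minimal stratum that dominates $T$. It also has a stratum with image $\phi(C)$. This contradicts Theorem~\ref{sources}(1) at the generic point of $\phi(C)$.

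Thus $(X,B^+)$ is log canonical. Remark~\ref{rem:strata} and Theorem~\ref{main} now give $\mld_z(X,B^+)\geq\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{compl}]
After a small modification we may assume that $X$ is $\qq$-factorial. After shrinking $Z$, we may also assume that every log canonical center meets the fiber over $z$. Let $X\to T$ be the contraction defined by $-(K_X+B)$. If every log canonical center dominates $T$, we apply Proposition~\ref{horizontal}.

Otherwise, let $W\subsetneq T$ be minimal among the images of log canonical centers, and take $Y$, $V$ and $\Gamma$ as in Lemma~\ref{place}. Let $K_Y+B_Y$ be the pull-back of $K_X+B$, so that $pB_Y$ is integral. The divisor $V$ meets the fiber over $z$. It is not contained in that fiber, because $\mld_z(X,B)>0$.

By Kawamata--Viehweg vanishing, $\mathcal{O}_Z$ surjects onto the direct image of $\mathcal{O}_V$. So the morphism from $V$ to its image $Z_V\subset Z$ is a contraction. We check the hypotheses of Proposition~\ref{horizontal} for $(V,B_V)$ over $Z_V$.
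\begin{itemize}
\item Adjunction for $\Gamma$ shows that $V$ is of Fano type over $Z_V$.
\item The pair $(V,B_V)$ is log canonical, its coefficients lie in $\Phi_p$, and $-(K_V+B_V)$ is nef over $Z_V$.
\item The contraction defined by $-(K_V+B_V)$ is given by the Stein factorization of $V\to W$. Every log canonical center of $(V,B_V)$ is one of $(Y,B_Y)$, so it dominates $W$ by minimality.
\item Take a dlt modification of $(Y,B_Y)$. A minimal stratum inside the strict transform of $V$ has dimension $\coreg_z(X,B)$, by the observation after Theorem~\ref{sources}. Hence $\coreg_z(V,B_V)\leq2$.
\item Theorem~\ref{main}, applied to the same modification, gives $\mld_z(V,B_V)\geq\epsilon$.
\end{itemize}
Therefore $(V,B_V)$ has a strong $(\epsilon,n)$-complement over $z$, where $n$ depends only on $d$, $p$ and $\epsilon$. We may assume that $p$ divides $n$. By Proposition~\ref{lift}, this complement lifts to a strong $(\epsilon,n)$-complement of $(Y,B_Y)$. Its push-forward to $X$ has the same log discrepancies, so it is the required complement.
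\end{proof}

\section{Applications}

We finish with the ascending chain condition and with pairs of large Fano index.

\begin{proof}[Proof of Theorem~\ref{acc}]
It is enough to consider the values in $(0,1)$. After adding $1$ to $\Lambda$ and passing to a dlt modification, we may assume that $(X,B)$ is dlt. Let $S$ be a stratum of dimension at most two that meets the fiber over $z$. Since $\mld_z(X,B)>0$, it is not contained in the fiber. By Theorem~\ref{main},
\[
\mld_z(X,B)=\mld_z(S,B_S).
\]

The coefficients of $B_S$ lie in the derived set $D(\Lambda)\cup\{1\}$, whatever the codimension of $S$. Indeed, this set is stable under further adjunctions, and it satisfies the descending chain condition \cite[Section 3.4]{HMX14}.

Now $\mld_z(S,B_S)$ is either one minus a coefficient of $B_S$, or the minimal log discrepancy of a surface pair at a closed point. Numbers of the first kind satisfy the ascending chain condition. So do those of the second kind, by the theorem of Alexeev and Shokurov \cite{Ale93}.
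\end{proof}

\begin{remark}
The same proof works for every $c$. The ascending chain condition for minimal log discrepancies in $[0,1]$ in dimension at most $c$ implies it for all pairs of coregularity at most $c$, uniformly in their dimension.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{index}]
Replace each $H_i$ with a general member of its linear system, and put $B'=B+\sum H_i$. Fix a log resolution of $(X,B)$ on which the fiber over $z$ is part of the simple normal crossing divisor. The pull-backs of the $H_i$ are transversal to this divisor. Hence $(X,B')$ is dlt and $\mld_z(X,B')=\mld_z(X,B)$.

A component of $\bigcap H_i$ is a stratum of dimension two that meets the fiber, so $\coreg_z(X,B')\leq2$. Theorems~\ref{compl} and~\ref{acc} therefore apply to $(X,B')$. Finally, a strong $(\epsilon,n)$-complement of $(X,B')$ is also one of $(X,B)$.
\end{proof}

\begin{thebibliography}{BCHM10}

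\bibitem[Ale93]{Ale93} V.~Alexeev, \emph{Two two-dimensional terminations}, Duke Math. J. \textbf{69} (1993).

\bibitem[Amb22]{Amb22} F.~Ambro, \emph{On toric Fano fibrations}, arXiv:2212.13862.

\bibitem[Bir19]{Bir19} C.~Birkar, \emph{Anti-pluricanonical systems on Fano varieties}, Ann. of Math. \textbf{190} (2019).

\bibitem[Bir22]{Bir22} C.~Birkar, \emph{Moduli of algebraic varieties}, arXiv:2211.11237.

\bibitem[Bir23]{Bir23} C.~Birkar, \emph{Singularities on Fano fibrations and beyond}, arXiv:2305.18770.

\bibitem[Bir24]{Bir24} C.~Birkar, \emph{On connectedness of non-klt loci of singularities of pairs}, J. Differential Geom. \textbf{126} (2024).

\bibitem[BC24]{BC24} C.~Birkar and B.~Chen, \emph{Singularities on vertically $\epsilon$-lc Fano fibrations}, preprint, 2024.

\bibitem[BCHM10]{BCHM} C.~Birkar, P.~Cascini, C.~D.~Hacon and J.~M\textsuperscript{c}Kernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010).

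\bibitem[BFJ14]{BFJ14} S.~Boucksom, C.~Favre and M.~Jonsson, \emph{A refinement of Izumi's theorem}, in Valuation theory in interaction, Eur. Math. Soc., 2014.

\bibitem[Che24]{Che24} B.~Chen, \emph{Boundedness of klt complements on Fano fibrations over surfaces}, arXiv:2403.01154.

\bibitem[CH21]{CH21} G.~Chen and J.~Han, \emph{Boundedness of $(\epsilon,n)$-complements for surfaces}, Adv. Math. \textbf{383} (2021).

\bibitem[FMP22]{FMP22} F.~Figueroa, J.~Moraga and J.~Peng, \emph{Log canonical thresholds and coregularity}, preprint, 2022.

\bibitem[FMM22]{FMM22} S.~Filipazzi, M.~Mauri and J.~Moraga, \emph{Index of coregularity zero log Calabi--Yau pairs}, preprint, 2022.

\bibitem[FM18]{FM18} S.~Filipazzi and J.~Moraga, \emph{Strong $(\delta,n)$-complements for semi-stable morphisms}, preprint, 2018.

\bibitem[FS23]{FS23} S.~Filipazzi and R.~Svaldi, \emph{On the connectedness principle and dual complexes for generalized pairs}, Forum Math. Sigma \textbf{11} (2023).

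\bibitem[HMX14]{HMX14} C.~D.~Hacon, J.~M\textsuperscript{c}Kernan and C.~Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. \textbf{180} (2014).

\bibitem[Kaw07]{Kaw07} M.~Kawakita, \emph{Inversion of adjunction on log canonicity}, Invent. Math. \textbf{167} (2007).

\bibitem[Kol07]{Kol07} J.~Koll\'ar, \emph{Kodaira's canonical bundle formula and adjunction}, in Flips for 3-folds and 4-folds, Oxford Univ. Press, 2007.

\bibitem[Kol13]{Kol13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Lan26]{Lan26} A.~Landi, \emph{Minimal log discrepancies are lower semicontinuous and bounded}, arXiv:2611.30971.

\bibitem[NS26]{NS26} Y.~Nakamura and K.~Shibata, \emph{A counterexample to the PIA conjecture for minimal log discrepancies}, Duke Math. J. (2026).

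\bibitem[OAI26]{OAI26} OpenAI, \emph{Bounded klt complements for Fano contractions}, preprint, 2026, github.com/openai/math.

\bibitem[PIA26]{PIA26} \emph{Lower semi-continuity of minimal log discrepancies implies precise inversion of adjunction for dlt pairs}, arXiv:2612.20564.

\bibitem[PS01]{PS01} Yu.~G.~Prokhorov and V.~V.~Shokurov, \emph{The first main theorem on complements: from global to local}, Izv. Math. \textbf{65} (2001).

\bibitem[Sho92]{Sho92} V.~V.~Shokurov, \emph{Three-dimensional log perestroikas}, Izv. Ross. Akad. Nauk Ser. Mat. \textbf{56} (1992).

\bibitem[Sho04]{Sho04} V.~V.~Shokurov, \emph{Bounded complements: conjecture, examples and applications}, Oberwolfach Rep. \textbf{1} (2004), 1678--1679.

\end{thebibliography}

\end{document}
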